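\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{main-theorem}{Main Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
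\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\Gon}{\overline{\mathcal{M}}^{1}_{g,d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title[Gonality loci over the integers]{Gonality loci have no smooth modular compactification over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the completed local rings of the closure of the hyperelliptic locus over $\ZZ$ at curves of characteristic $2$ that consist of a line and $g$ elliptic tails. If exactly three tails are supersingular, the local equation is $x_1y_1+x_2y_2+x_3y_3=2$. The same singularity occurs on the normalization of every gonality locus properly contained in $\Mbar_g$. We deduce that none of these loci is swept out by a family of stable curves over a smooth proper $\ZZ_2$-stack, and that none has a normal crossing compactification at $2$. Both statements survive any alteration of the locus and any finite extension of $\ZZ_2$.
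\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

This paper concerns the problem of compactifying moduli of covers of $\PP^1$ at primes where the covers can be wildly ramified. We treat the prime $2$, for covers of every degree. The hyperelliptic case governs all the others, and in that case we compute the relevant singularity explicitly.

The model to imitate is the stack $\Mbar_g$ of Deligne and Mumford \cite{DM}. It is smooth and proper over $\ZZ$, it carries a family of stable curves, and its boundary has relative normal crossings. Denote by $\Gon$ the reduced closure in $\Mbar_g$ of the locus of smooth curves of characteristic $0$ with a nonconstant map to $\PP^1$ of degree at most $d$. For $d=2$ we write $\Hbar_g$. Classically, $\Gon\neq\Mbar_g$ exactly when $g\geq 2d-1$. The generic fiber of $\Gon$ is then geometrically irreducible of dimension $2g+2d-5$ (see \cite[Chapter XXI]{ACG}). The following definition records the least that one would ask of a smooth modular compactification of this locus.

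\begin{definition}[Smooth parameter stack]\label{D:parameter}
Let $R$ be the ring of integers in a finite extension $K$ of $\QQ_p$. A \emph{smooth parameter stack} for $\Gon$ over $R$ is a smooth proper Deligne-Mumford $R$-stack $\cY$ together with a family of stable curves of genus $g$, such that the image of $\cY_K\to\Mbar_{g,K}$ is $(\Gon)_K$.
\end{definition}

Nothing is assumed about the dimension of $\cY$, about the degree of the moduli map, or about the locus of singular curves.

For $p>d$, smooth parameter stacks exist. Harris and Mumford \cite{HM} compactified Hurwitz spaces by admissible covers, and Abramovich, Corti, and Vistoli \cite{ACV} desingularized these by stacks of twisted covers, smooth and proper over $\ZZ[1/d!]$. The problem of extending such spaces to the remaining primes was taken up by Abramovich and Oort \cite{AO}. It was pursued further by Maugeais \cite{Maugeais}, by Abramovich, Olsson, and Vistoli \cite{AOV}, and by Abramovich and Romagny \cite{AR}. The spaces constructed there need not be smooth, and one wants to know whether a better moduli problem would give a smooth one.

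For spaces that remember a level structure, bad reduction is familiar from modular curves. If one remembers only the source curve, there is more reason for hope. The stack $\mathcal{H}_g$ of smooth hyperelliptic curves is smooth over all of $\ZZ$ by Laudal and L{\o}nsted \cite{LL}, and $\Hbar_2=\Mbar_2$ is smooth as well. The closest result in the opposite direction that we know is due to Bergstr\"om \cite{Bergstrom}. He found that point counts of the spaces $\mathcal{H}_{g,n}$ of pointed hyperelliptic curves depend on the parity of the characteristic, starting with $g=3$ and $n=6$. This speaks against a normal crossing compactification of $\mathcal{H}_g$ itself. It does not address Definition \ref{D:parameter}, alterations of $\mathcal{H}_g$, or higher gonality.

We settle the question at the prime $2$, and hence over $\ZZ$, for all $g$ and $d$.

\subsection{Statement of results}
Let $k=\overline{\FF}_2$ and let $W$ be its ring of Witt vectors. A \emph{comb} of genus $g\geq3$ is a stable curve obtained by attaching $g$ smooth elliptic curves, called the \emph{tails}, to $\PP^1$ at distinct points. In characteristic $0$, a comb is not a limit of hyperelliptic curves. In characteristic $2$, the Frobenius map of the line can play the role of the hyperelliptic pencil. Degenerations of this kind are well known from the stable reduction of $p$-cyclic covers \cite{Raynaud,LM}.

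For $m\geq0$, set
\[
N_m:=W[[x_1,y_1,x_2,y_2,x_3,y_3,z_1,\dots,z_m]]/(x_1y_1+x_2y_2+x_3y_3-2).
\]
This is a regular local ring of dimension $m+6$.

\begin{main-theorem}[Local structure]\label{main1}
Let $g\geq3$, and let $C$ be a comb of genus $g$ over $k$ with exactly $s$ supersingular tails.
\begin{enumerate}
\item The curve $C$ lies in $\Hbar_g$. The completed local ring of $\Hbar_g$ at $C$ is a domain and a complete intersection.
\item At $C$, the stack $\Hbar_g$ is smooth over $\ZZ$ if and only if $s\leq2$. It is regular if and only if $s\leq3$.
\item If $s=3$, the completed local ring of $\Hbar_g$ at $C$ is isomorphic to $N_{2g-6}$.
\item If $d\geq3$ and $g\geq2d-1$, the normalization of $\Gon$ has a $k$-point whose completed local ring is isomorphic to $N_{2g+2d-10}$.
\end{enumerate}
\end{main-theorem}

\begin{main-theorem}[Nonexistence]\label{main2}
Let $d\geq2$ and $g\geq2d-1$. Let $R$ be the ring of integers in a finite extension $K$ of $\QQ_2$.
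\begin{enumerate}
\item There is no smooth parameter stack for $\Gon$ over $R$.
\item Let $\cY$ be a smooth proper Deligne-Mumford $R$-stack, and let $\cD\subset\cY$ be a relative normal crossing divisor. There is no family of smooth genus $g$ curves over $\cY\smallsetminus\cD$ for which the image of $(\cY\smallsetminus\cD)_K$ in $\Mbar_{g,K}$ has closure $(\Gon)_K$.
\end{enumerate}
\end{main-theorem}

\begin{corollary}
Let $g,d\geq2$.
\begin{enumerate}
\item The locus $\Gon$ has a smooth parameter stack over some finite extension of $\ZZ_2$ if and only if $\Gon=\Mbar_g$.
\item The locus $\Hbar_g$ has a smooth parameter stack over some finite extension of $\ZZ_p$ if and only if $p$ is odd or $g=2$.
\item For $g\geq3$, none of the stacks $\mathcal{H}_{g,n}$, and none of their finite \'etale covers, has a smooth Deligne-Mumford compactification with relative normal crossing boundary over a finite extension of $\ZZ_2$.
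\end{enumerate}
\end{corollary}

The existence statements in the corollary come from \cite{DM} and \cite{ACV}. The others are cases of Main Theorem \ref{main2}.

\begin{remark}
The family of curves cannot be dropped from Definition \ref{D:parameter}. In characteristic $0$, the coarse space of $\Hbar_g$ is a quotient of $\overline{M}_{0,2g+2}$, which has good reduction everywhere. We do not decide whether smooth parameter stacks exist at odd primes $p\leq d$.
\end{remark}

\subsubsection*{Roadmap of the proof:}
The products of two regular differentials on a hyperelliptic curve span a space of dimension $2g-1$. We impose this condition on the universal deformation of a comb, and obtain $g-2$ equations, known to first order (Proposition \ref{P:equations}). The automorphisms of order $3$ of the supersingular tails control the remaining terms (Lemma \ref{L:invariants}). Parts (1)--(3) of Main Theorem \ref{main1} follow in Section \ref{S:proof-main1}. Part (4) is proved by attaching a cover of degree $d-1$ to a comb of genus $3$.

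The Milnor fiber of $N_m$ has a class of weight $6$ in degree $5$. A smooth parameter stack would place this class in the fifth cohomology of a proper space over a finite field, where all weights are at most $5$ (Proposition \ref{P:obstruction}). This gives Main Theorem \ref{main2}.

\subsection{Notation and conventions}
Stacks are separated and of finite type over the base. The \emph{completed local ring} of a Deligne-Mumford stack over $\ZZ$ at a $k$-point is the completion of the strict henselization. It is a $W$-algebra. For $\Mbar_g$ it is the universal deformation ring of the curve. Cohomology with $\QQ_\ell$-coefficients is \'etale cohomology, with $\ell$ odd, and Frobenius elements are geometric.

\subsection{Outline of the paper}
In Section \ref{S:combs}, we put coordinates on the deformation space of a comb and expand the regular differentials. Section \ref{S:equations} contains the local equations of $\Hbar_g$. We pass to higher gonality in Section \ref{S:gonality}, and we prove Main Theorem \ref{main2} in Section \ref{S:obstruction}.

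\section{Deformations of combs}\label{S:combs}

\subsection{Plumbing}\label{S:plumbing}
We use the standard formal smoothing of a node (see, e.g., \cite{IN,HS}). Start with two projective families of nodal curves over a noetherian ring $A_0$. Suppose that each has a section in its smooth locus, and choose formal coordinates $z$ and $v$ along the two sections. \emph{Plumbing by $zv=t$} produces a family of nodal curves over $A_0[[t]]$. Modulo $t$, it is the union of the two families along the sections. Modulo $t^N$, it is the constant deformation away from the new node, and its completion along this node is
\[
\bigl(A_0[t]/(t^N)\bigr)[[z,v]]/(zv-t).
\]
The pieces are glued by the substitutions $v=t/z$ and $z=t/v$.

Modulo $t^N$, a section of the relative dualizing sheaf consists of a section on each of the two punctured curves and an element $\varphi(z,v)\,dz/z$ at the node, with matching Laurent expansions. Here $dz/z=-dv/v$. The construction is compatible with a change of $A_0$, and can be carried out at several nodes at once.

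\subsection{Coordinates on the deformation space}
Over $\ZZ[1/3]$, the family
\[
E_a\colon\quad y^2+axy+y=x^3,\qquad a^3-27\ \text{invertible},
\]
is an \'etale cover of $\mathcal{M}_{1,1}$. Indeed, its base is a $\mu_3$-torsor over the stack of elliptic curves with a point of order $3$. In characteristic $2$ we have $j(E_a)=a^{12}/(a^3-1)$, so $E_a$ is supersingular exactly when $a=0$. In the coordinate $z=-x/y$ at the origin, the invariant differential is
\begin{equation}\label{E:theta}
\theta=(1+az+\cdots)\,dz
\end{equation}
(see \cite[IV.1]{Silverman}).

Let $C$ be a comb over $k$. Write its tails as $E_{\bar a_1},\dots,E_{\bar a_g}$, attached at their origins. Choose a coordinate $u$ on the line so that the attaching points $\bar u_1,\dots,\bar u_g$ are finite. Let
\[
\Sigma:=\{i:\bar a_i=0\}
\]
be the set of supersingular tails. Choose lifts $\tilde a_i,\tilde u_i\in W$, with $\tilde a_i=0$ for $i\in\Sigma$. Put $u_i=\tilde u_i$ for $i\leq3$, and define
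\[
A:=W[[\,a_1-\tilde a_1,\dots,a_g-\tilde a_g,\ u_4-\tilde u_4,\dots,u_g-\tilde u_g,\ t_1,\dots,t_g\,]].
\]
Let $\cC\to\Spec A$ be obtained by plumbing each $E_{a_i}$ to $\PP^1$ by
\[
z_iv_i=t_i,\qquad v_i:=u-u_i .
\]
Modulo the $t_i$, this is the universal deformation of the pointed components of $C$, and $t_i$ smooths the $i$-th node. Hence $\cC$ is the universal deformation of $C$ \cite[\S1]{DM}. We write
\[
\ft:=(t_1,\dots,t_g),\qquad J:=(2)+\ft,\qquad b_i:=a_it_i,\qquad w_i:=\frac{1}{u-u_i},
\]
and we denote by $\fm$ the maximal ideal of $A$.

\subsection{Expansion of differentials}
Fix $u_0\in W$ whose residue differs from all $\bar u_i$, and put $v:=u-u_0$. The equation $v=0$ defines a section of $\cC$. Every section of $\omega_{\cC/A}$ has an expansion in $A[[v]]\,du$ along it, and each $w_i$ is a unit of $A[[v]]$. The next lemma is an integral version of the first terms of the classical expansions in \cite{Fay}.

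\begin{lemma}\label{L:expansion}
There is a basis $\omega_1,\dots,\omega_g$ of $\HH^0(\cC,\omega_{\cC/A})$ in which $\omega_i$ has expansion $-t_i\eta_i\,du$, where $\eta_i\in A[[v]]$ and
\[
\eta_i\equiv w_i^2+b_iw_i^3\pmod{\ft^2}.
\]
\end{lemma}

\begin{proof}
We argue modulo $\ft^N$ for every $N$ and pass to the limit. At the $j$-th node, a section $\omega$ has the form
\[
\Bigl(\gamma_j+\sum_{n\geq1}\alpha_{j,n}z_j^n+\sum_{n\geq1}\beta_{j,n}v_j^n\Bigr)\frac{dz_j}{z_j}.
\]
The residue theorem on the $j$-th tail gives $\gamma_j=0$. On this tail, the polar part of $\omega$ is
\begin{equation}\label{E:tail}
\sum_{n\geq1}\beta_{j,n}t_j^nz_j^{-n-1}dz_j .
\end{equation}
A differential on $\PP^1$ is determined by its polar parts. Hence the restriction of $\omega$ to the punctured line is
\begin{equation}\label{E:line}
-\sum_{j=1}^g\sum_{n\geq1}\alpha_{j,n}t_j^nw_j^{n+1}\,du .
\end{equation}

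The map $\omega\mapsto(\alpha_{1,1},\dots,\alpha_{g,1})$ is an isomorphism onto $A^g$, because it is one modulo $\ft$. Let $\omega_i$ be the section with $\alpha_{j,1}=\delta_{ij}$. For this section, let $\fa\subset A$ be the ideal generated by all $\alpha_{j,n}t_j^n$. By \eqref{E:line}, all $\beta_{j,n}$ lie in $\fa$. By \eqref{E:tail}, the restriction of $\omega_i$ to the $j$-th tail is regular modulo $t_j\fa$. It is therefore congruent to $\delta_{ij}\theta$. Writing $\theta=\sum_{n\geq1}\theta_nz_i^{n-1}dz_i$ on $E_{a_i}$, we obtain
\begin{equation}\label{E:alpha}
\alpha_{j,n}t_j^n\equiv\delta_{ij}\theta_nt_i^n\pmod{t_j^2\fa}.
\end{equation}
Thus $\fa\subset(t_i)+\ft^2\fa$, and Nakayama's lemma gives $\fa\subset(t_i)$. So \eqref{E:alpha} holds modulo $t_i\ft^2$. Since $\theta_1=1$ and $\theta_2=a_i$ by \eqref{E:theta}, the lemma follows from \eqref{E:line}.
\end{proof}

\section{Local equations of the hyperelliptic locus}\label{S:equations}

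We keep the notation of Section \ref{S:combs}. Let $\fh\subset A$ be the ideal of $\Hbar_g$, and put $B:=A/\fh$. If $C$ lies in $\Hbar_g$, then $B$ is reduced of dimension $2g$, because $\Hbar_g$ is integral and excellent. The fibers of $\cC$ over the minimal primes of $B$ are then smooth hyperelliptic curves.

\subsection{The equations to first order}
For $j=3,\dots,g$, define
\[
R_j:=(u_2^2-u_j^2)(b_1+2u_1)+(u_j^2-u_1^2)(b_2+2u_2)+(u_1^2-u_2^2)(b_j+2u_j)\ \in J .
\]

\begin{prop}\label{P:equations}
If $C$ lies in $\Hbar_g$, then $R_j\in\fh+J^2$ for $j=3,\dots,g$.
\end{prop}

\begin{proof}
Regard the products $\eta_i\eta_l\in B[[v]]$ as infinite rows of coefficients. Over a minimal prime of $B$, the $t_i$ are nonzero and the curve is hyperelliptic. So these rows span a space of dimension at most $2g-1$ there. As $B$ is reduced, all their minors of size $2g$ vanish.

Let $p_1,\dots,p_{2g-1}$ be the products $\eta_1^2,\dots,\eta_g^2,\eta_1\eta_2,\dots,\eta_1\eta_g$. Modulo $\fm$, we have $\eta_i=1/(u^2-\bar u_i^2)$, and the $\bar u_i^2$ are distinct. By partial fractions in the variable $u^2$, the $p_r$ are linearly independent modulo $\fm$. Some minor of size $2g-1$ in these rows is thus a unit. Cramer's rule now has two consequences. Every $\eta_i\eta_l$ is a $B$-linear combination of the $p_r$. Moreover, if such a combination lies in $JB[[v]]$, then its coefficients lie in $JB$.

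Denote $d/du$ by a prime. Since $(w_i^2)'=-2w_i^3$, every $\eta_i'$, and hence every $p_r'$, lies in $JB[[v]]$. We conclude that for any $B$-linear combination $q$ of the products $\eta_i\eta_l$,
\begin{equation}\label{E:derivative}
q\in JB[[v]]\quad\Longrightarrow\quad q'\in J^2B[[v]].
\end{equation}

Write $R_j=\sum c_i(b_i+2u_i)$, where $i$ runs over $\{1,2,j\}$. Then $\sum c_i=\sum c_iu_i^2=0$. Take
\[
q:=c_1\eta_2\eta_j+c_2\eta_1\eta_j+c_j\eta_1\eta_2=\eta_1\eta_2\eta_j\,\rho,\qquad\text{where}\quad\rho:=\sum\frac{c_i}{\eta_i}.
\]
By Lemma \ref{L:expansion}, we have $1/\eta_i\equiv(u-u_i)^2-b_i(u-u_i)$ modulo $\ft^2$. Therefore
\[
\rho\equiv-uR_j+\sum c_ib_iu_i\pmod{\ft^2}.
\]
In particular, $\rho$ and $q$ lie in $JB[[v]]$, and $q'\equiv-\eta_1\eta_2\eta_jR_j$ modulo $J^2$. The $\eta_i$ are units, so \eqref{E:derivative} gives $R_j\in J^2B$.
\end{proof}

\subsection{The terms of higher order}
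For $i\in\Sigma$, the element $b_i=a_it_i$ lies in $\fm^2$, and so an error in $J^2$ is not yet negligible. We use symmetry to remove the dangerous terms. Write
\[
A=\Lambda[[\,a_i\ (i\in\Sigma),\ t_1,\dots,t_g\,]],
\]
where $\Lambda$ is the power series ring over $W$ in the other $2g-3-s$ variables. Give weight $1$ to $a_i$ and $t_i$ for $i\in\Sigma$. Give weight $2$ to $t_i$ for $i\notin\Sigma$, and to the prime $2$. Let $A_n$ be the ideal generated by the monomials of weight at least $n$ in these elements. The associated graded ring is the polynomial ring
\[
\gr A=(\Lambda/2)[\,\pi,\ a_i\ (i\in\Sigma),\ t_1,\dots,t_g\,],
\]
where $\pi$ is the class of $2$. All $b_i$ and all $R_j$ have weight $2$.

\begin{lemma}\label{L:invariants}
If $C$ lies in $\Hbar_g$, there are $F_3,\dots,F_g\in\fh$ with $F_j-R_j\in J^2\cap A_3$.
\end{lemma}

\begin{proof}
For a cube root of unity $\zeta\in W$, the map $(x,y)\mapsto(\zeta^2x,y)$ is an isomorphism $E_a\to E_{\zeta a}$ that multiplies $z$ by $\zeta^2$. Let $G=\mu_3(W)^\Sigma$ act on $A$ over $\Lambda$ by
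\[
a_i\mapsto\zeta_ia_i,\qquad t_i\mapsto\zeta_i^2t_i\qquad(i\in\Sigma),
\]
fixing the other $t_i$. This action preserves the isomorphism class of $\cC$, and hence the ideal $\fh$. It also preserves $J$ and fixes each $R_j$. The order of $G$ is invertible in $W$. Averaging the elements given by Proposition \ref{P:equations}, we find $F_j\in\fh$ such that $F_j-R_j$ is a $G$-invariant element of $J^2$.

Expand $F_j-R_j$ as a power series over $\Lambda$. A monomial of degree $0$ in the $t_i$ has coefficient in $4\Lambda$, and one of degree $1$ has coefficient in $2\Lambda$. These terms have weight at least $3$. A monomial of degree at least $2$ in the $t_i$ has weight at least $3$, unless it equals $t_it_l$ with $i,l\in\Sigma$. Such a monomial is not invariant, so it does not occur.
\end{proof}

\begin{prop}\label{P:ci}
If $C$ lies in $\Hbar_g$, then $\fh=(F_3,\dots,F_g)$, and $B$ is a domain.
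\end{prop}

\begin{proof}
Let $\bar R_j\in\gr A$ be the initial form of $R_j$, which is also that of $F_j$. Since $u_1^2-u_2^2$ is a unit, there are unique $\xi_0,\xi_2\in\gr A$ such that
\begin{equation}\label{E:cone}
a_it_i=\xi_0+\pi u_i+\xi_2u_i^2
\end{equation}
for $i=1,2$. The equation $\bar R_j=0$ says that \eqref{E:cone} holds for $i=j$. For $i\notin\Sigma$, the element $a_i$ is a unit of $\Lambda$, and \eqref{E:cone} eliminates $t_i$. Hence
\[
\gr A/(\bar R_3,\dots,\bar R_g)\simeq
\frac{(\Lambda/2)[\pi,\xi_0,\xi_2][\,a_i,t_i\ (i\in\Sigma)\,]}{\bigl(a_it_i-\xi_0-\pi u_i-\xi_2u_i^2\ :\ i\in\Sigma\bigr)} .
\]
If $D$ is a domain and $\lambda\in D$ is nonzero, then $D[a,t]/(at-\lambda)$ embeds in $D[a,a^{-1}]$. By induction, the displayed ring is a domain. Its dimension is $(2g-3-s)+3+s=2g$, while $\gr A$ has dimension $3g-2$. Thus the $\bar R_j$ form a regular sequence, and so they generate the initial ideal of $(F_3,\dots,F_g)$. It follows that $A/(F_3,\dots,F_g)$ is a domain of dimension $2g$. Its quotient $B$ has the same dimension, so the two rings are equal.
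\end{proof}

\subsection{Every comb is a hyperelliptic limit}

\begin{prop}\label{P:all-combs}
Every comb of genus $g$ over $k$ lies in $\Hbar_g$.
\end{prop}

\begin{proof}
We first exhibit one such comb. Choose distinct $e_1,\dots,e_g\in k$, and consider the smooth projective curve over $k((\epsilon))$ defined by
\[
y^2+y=\frac{x}{\epsilon}+\sum_{j=1}^g\frac{\epsilon}{x-e_j}.
\]
The right side has $g+1$ simple poles, so the curve is hyperelliptic of genus $g$. It lies in $\Hbar_g$, since an equation $y^2+h(x)y=f(x)$ for it lifts to characteristic $0$.

Let $V$ be the valuation ring of a finite extension of $k((\epsilon))$ containing $\sqrt\epsilon$ and roots $y_j$ of $y_j^2+y_j=e_j/\epsilon$. Blow up the ideals $(\epsilon,x-e_j)$ in $\PP^1_V$, and normalize the result in the function field of the curve. Over the original component of the special fiber, $Y=\sqrt\epsilon\,y$ satisfies $Y^2=x$. Over the $j$-th exceptional component, $X=(x-e_j)/\epsilon$ and $Y=y+y_j$ satisfy
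\[
Y^2+Y=X+1/X .
\]
All these residue field extensions have degree $2$. Hence the special fiber is reduced, and consists of one rational component and $g$ disjoint components of geometric genus $1$. It is connected of arithmetic genus $g$, so its total $\delta$-invariant is $g$. Each component of genus $1$ meets the rational one, and these $g$ points use up the $\delta$-invariant. They are therefore nodes, and there are no other singularities. The special fiber is a comb in $\Hbar_g$.

For this comb, Proposition \ref{P:ci} gives $\fh\subset J$. Now $\Spec A/J$ is the completion of the locus of combs in $\Mbar_{g,k}$. This locus is irreducible, and so all of it lies in the closed substack $\Hbar_g$.
\end{proof}

\subsection{Proof of Parts (1)--(3) of Main Theorem \ref{main1}}\label{S:proof-main1}
Part (1) follows from Propositions \ref{P:ci} and \ref{P:all-combs}.

For Part (2), note that $F_j\equiv R_j$ modulo $\fm^2$. The coefficient vectors of $R_3,\dots,R_g$ form a basis of
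\[
\Bigl\{c\in k^g:\ \sum c_i=\sum c_i\bar u_i^2=0\Bigr\},
\]
and the vector $c$ corresponds to the element
\[
\sum_{i\notin\Sigma}c_i\bar a_it_i+\Bigl(\sum_{i=1}^g c_i\bar u_i\Bigr)\cdot2\ \in\ \fm/\fm^2 .
\]
Thus $B$ is formally smooth over $W$ if and only if no nonzero $c$ is supported on $\Sigma$. Since the $\bar u_i^2$ are distinct, this means $s\leq2$. Likewise, $B$ is regular if and only if no nonzero $c$ supported on $\Sigma$ also satisfies $\sum c_i\bar u_i=0$. By the Vandermonde determinant, this means $s\leq3$.

For Part (3), number the tails so that $\Sigma=\{1,2,3\}$. Let
\[
A':=\Lambda[[a_1,t_1,a_2,t_2,a_3,t_3]],
\]
and let $I\subset A'$ be the ideal of the six variables. The matrix $(\partial F_j/\partial t_l)_{j,l\geq4}$ is diagonal and invertible modulo $\fm$. So the equations $F_4=\dots=F_g=0$ express $t_4,\dots,t_g$ as elements of $A'$. These elements lie in $(2)+I^2$, because each $F_j$ does after setting $t_4=\dots=t_g=0$. Substituting into $F_3$, we get $B=A'/(f)$ with
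\[
f\equiv c_1a_1t_1+c_2a_2t_2+c_3a_3t_3+2c_0\pmod{(4)+2I+I^3}.
\]
Here $c_1,c_2,c_3$ are the coefficients of $R_3$, and
\[
c_0=c_1u_1+c_2u_2+c_3u_3=\pm(u_1-u_2)(u_2-u_3)(u_3-u_1).
\]
All four are units of $W$.

The Hessian of $f$ in the six variables is invertible, and the gradient at the origin lies in $2\Lambda^6$. By Hensel's lemma, $f$ has a critical point with coordinates in $2\Lambda$. The critical value lies in $2c_0+4\Lambda$. After a translation, we have
\[
f\equiv 2\lambda+Q\pmod{I^3},
\]
where $\lambda\in\Lambda^\times$ and $Q$ is a quadratic form whose polar form is unimodular. The partial derivatives of $Q$ generate $I$, so successive changes of variables remove all terms of degree at least $3$. As $\Lambda$ is strictly henselian, $Q$ is equivalent to $x_1y_1+x_2y_2+x_3y_3$. Rescaling the $x_i$ by $-\lambda$ gives $B\simeq N_{2g-6}$. \qed

\section{Loci of higher gonality}\label{S:gonality}

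In this section, we prove Part (4) of Main Theorem \ref{main1}. Fix $d\geq3$ and $g\geq2d-1$. Set $e:=d-1$ and $g':=g-3$, so that $g'\geq2e-2\geq2$. We will plumb a family of genus $3$ to a family of degree $e$ covers of genus $g'$.

\subsection{The two pieces}

\begin{lemma}\label{L:cover}
There is a family of smooth curves $\cC'$ of genus $g'$ over a power series ring $P$ over $W$ in $2g'+2e-4$ variables, with a section $p'$ and a map $x'\colon\cC'\to\PP^1_P$ of degree $e$, such that
\begin{enumerate}
\item $x'(p')=0$, and $x'$ is \'etale over $0$;
\item the universal deformation ring of the pointed closed fiber surjects onto $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose integers $n_1,\dots,n_{e-1}\geq3$ with $\sum(n_i-1)=g'$. Take $e$ copies of $\PP^1_k$. Glue the $i$-th copy to the next one at $n_i$ pairs of points with equal coordinates, using a different coordinate for each node. We obtain a nodal curve of genus $g'$ with a map $f$ of degree $e$ to $\PP^1$. Two binary quadratic forms that agree at three points are equal, so $h^0(f^*\cO(2))=3$.

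The map $f$ is a local complete intersection morphism, \'etale outside a finite set. Hence its deformations are unobstructed and can be prescribed locally on that set. At a node, $f$ is the function $\alpha+\beta$ on $\alpha\beta=0$, and we may deform the source to $\alpha\beta=\epsilon$. By semicontinuity, we get a smooth curve $C'$ of genus $g'$ over $k$ and a separable map $f\colon C'\to\PP^1$ of degree $e$ with $h^0(f^*T_{\PP^1})=3$.

The normal sheaf $\mathcal{N}$ of $f$ is a torsion sheaf of length $2g'+2e-2$. So the deformation space of $(C',f)$ is formally smooth over $W$ of this relative dimension. Its tangent space fits in the exact sequence
\[
0\to\HH^0(f^*T_{\PP^1})\to\HH^0(\mathcal{N})\to\HH^1(T_{C'}).
\]
Choose a formally smooth closed subscheme whose tangent space is complementary to $\HH^0(f^*T_{\PP^1})$. It has relative dimension $2g'+2e-5$, and it embeds in the deformation space of $C'$. Let $P$ be the completed local ring of the curve over it at a point of an unramified fiber of $f$, other than the fiber over $\infty$. Take $p'$ to be the diagonal section, and put $x':=f-f(p')$.
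\end{proof}

Now let $C_3$ be the comb of genus $3$ with three supersingular tails, and let $B\simeq N_0$ be the completed local ring of $\Hbar_3$ at $C_3$. Choose a point $p_0$ on a tail $E$ with $p_0\neq-p_0$. The completed local ring at $p_0$ of the universal curve over $B$ is a power series ring $B[[r]]$. Let $\cC_3$ be the universal curve over $B[[r]]$, and let $p$ be its diagonal section. The universal deformation ring of $(C_3,p_0)$ surjects onto $B[[r]]$.

\begin{lemma}\label{L:coordinate}
There is a formal coordinate $x$ along $p$ whose restriction to the generic fiber of $\cC_3$ is a rational function of degree $2$.
\end{lemma}

\begin{proof}
The automorphism scheme of a stable curve is finite, and $B$ is normal. Hence the hyperelliptic involution $\iota$ of the generic fiber extends to the family. It acts by $-1$ on the Jacobian, so $\iota p_0=-p_0\in E$. The line bundle $\cO(p+\iota p)$ has $h^0=2$ on the generic fiber. It also has $h^0=2$ on the closed fiber, where it has degree $2$ on $E$ and is trivial on the rest of $C_3$. By semicontinuity and Grauert's theorem, its sections form a free module with a basis $1,\varphi$, compatibly with base change. On $E$, the function $\varphi$ has a simple pole at $p_0$. Take $x:=1/\varphi$.
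\end{proof}

\subsection{Proof of Part (4) of Main Theorem \ref{main1}}
Put $S_0:=B[[r]]\,\widehat\otimes_W\,P$ and $S:=S_0[[\tau]]$. Counting variables gives $S\simeq N_{2g+2d-10}$. Plumb $\cC_3$ to $\cC'$ by
\[
xx'=\tau .
\]
The result is a family of stable curves of genus $g$ over $S$, with closed fiber $C_3\cup C'$. The universal deformation ring of $C_3\cup C'$ surjects onto $S$. Indeed, the smoothing parameter of the new node maps to a unit multiple of $\tau$, and the map is surjective modulo $\tau$ by the choice of the two pointed families.

We claim that the geometric generic fiber has a map of degree $d$ to $\PP^1$. The argument is the gluing of admissible covers from \cite{HM}. Let $L$ be an algebraic closure of the fraction field of $S_0$. Since $S\subset L[[\tau]]$, we may work over $L[[\tau]]$. The function $x$ has two simple zeros $p$ and $\iota p$, and $x'$ has $d-1$ simple zeros. Attach a line with coordinate $x'$ at $\iota p$. Attach a line with coordinate $x$ at each of the $d-2$ zeros of $x'$ other than $p'$. Plumb all $d$ nodes by $xx'=\tau$. We obtain a degree $d$ cover of the plumbing of two lines, which is a family of conics with smooth generic fiber. The attached lines only blow up smooth points of the special fiber, so they do not change the generic fiber. This proves the claim.

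As $S$ is a domain, it follows that $S$ is a quotient of the completed local ring of $\Gon$ at $C_3\cup C'$. Both rings have dimension $2g+2d-4$, so $\Spec S$ is one of the formal branches of $\Gon$. The ring $S$ is normal, and normalization commutes with completion for excellent rings. Hence $S$ is the completed local ring of the normalization of $\Gon$ at a $k$-point. \qed

\section{The obstruction to smooth compactification}\label{S:obstruction}

Throughout this section, $R$ is the ring of integers in a finite extension $K$ of $\QQ_2$.

\subsection{Weights of the Milnor fiber}
We use two theorems of Deligne. The first computes the nearby cycles $R\Psi\QQ_\ell$ of a quadratic singularity \cite[Exp.~XV, 2.2]{SGA7}. For the $R$-scheme $x_1y_1+x_2y_2+x_3y_3=2$, their stalk at the origin of the special fiber is the cohomology of the geometric generic fiber. This affine quadric is an $\Aff^2$-bundle over $\Aff^3\smallsetminus\{0\}$. Hence, as a representation of $\Gal(\overline K/K)$,
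\begin{equation}\label{E:milnor}
(R^5\Psi\QQ_\ell)_0\simeq\QQ_\ell(-3).
\end{equation}
The second says that the eigenvalues of Frobenius on $\HH^i_c$ of a scheme of finite type over $\FF_q$ have complex absolute values at most $q^{i/2}$ \cite[3.3.4]{WeilII}. By stratification, the same holds for algebraic spaces.

\begin{prop}\label{P:obstruction}
Let $\cX$ be a Deligne-Mumford stack over $\ZZ$ with a $k$-point whose completed local ring is $N_m$. There is no smooth Deligne-Mumford $R$-stack $\cY$ with a proper morphism $\cY\to\cX_R$ that is surjective on generic fibers.
\end{prop}

\begin{proof}
Suppose that $\cY$ exists. We are free to enlarge $K$. Let $Z\subset\Aff^{m+6}$ be the hypersurface $x_1y_1+x_2y_2+x_3y_3=2$. Pointed schemes of finite type over an excellent discrete valuation ring with isomorphic completed local rings have a common \'etale neighborhood \cite[Corollary 2.6]{Artin}. Apply this over the strict henselization of $\ZZ_2$, and descend to a finite extension. We obtain an $R$-scheme $U$, \'etale over both $\cX_R$ and $Z_R$, and a point $x\in U$ over the origin that is rational over the residue field $\FF_q$ of $R$. Since $Z_R$ is normal, we may assume that $U$ is integral. Note that $U_K$ is smooth.

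Let $f\colon\cY_U\to U$ be the pullback of $\cY$. Then $f$ is proper, and $\cY_U$ is smooth over $R$. Choose an odd prime $\ell$ that does not divide the order of any stabilizer of $\cY_U$. Passage to coarse spaces then does not change $\ell$-adic cohomology, and proper base change applies to $f$.

We claim that
\begin{equation}\label{E:unit}
\QQ_\ell\to Rf_{K*}\QQ_\ell
\end{equation}
has a left inverse on $U_K$. Choose a finite surjection from a scheme onto $(\cY_U)_K$. In this scheme, take the closure of a closed point of the generic fiber over $U_K$, and resolve its singularities. We get a smooth variety $Y'$ and a proper map $f'\colon Y'\to U_K$ that factors through $f_K$ and is generically finite of some degree $n>0$. The composition
\[
\QQ_\ell\to Rf_{K*}\QQ_\ell\to Rf'_*\QQ_\ell\xrightarrow{\ \mathrm{trace}\ }\QQ_\ell
\]
is multiplication by $n$. This proves the claim.

Apply $R\Psi$ to \eqref{E:unit}, and take the fifth cohomology of the stalk at $x$. On the left we get $\QQ_\ell(-3)$, by \eqref{E:milnor} and smooth base change. Nearby cycles commute with proper pushforward, and $R\Psi\QQ_\ell=\QQ_\ell$ on the smooth stack $\cY_U$. So on the right we get the cohomology of the geometric fiber $f^{-1}(\bar x)$. We obtain a Galois equivariant injection
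\[
\QQ_\ell(-3)\hookrightarrow\HH^5\bigl(f^{-1}(\bar x),\QQ_\ell\bigr).
\]
A Frobenius element acts on the source by $q^3$. The fiber $f^{-1}(x)$ is proper over $\FF_q$, so the eigenvalues on the target have absolute values at most $q^{5/2}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Part (1) of Main Theorem \ref{main2}]
Let $\cX$ be the normalization of $\Gon$. By Parts (3) and (4) of Main Theorem \ref{main1}, it has a $k$-point with completed local ring $N_{2g+2d-10}$.

Suppose that $\cY$ is a smooth parameter stack. Replace $\cY$ by a connected component whose generic fiber dominates $(\Gon)_K$. Since $\cY$ is reduced and flat over $R$, its moduli map factors through $\Gon$. Since $\cY$ is normal and the map is dominant, it lifts to $\cX$. The resulting morphism $\cY\to\cX_R$ is proper, and it is surjective on generic fibers because $\cX_K$ is irreducible. This contradicts Proposition \ref{P:obstruction}.
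\end{proof}

\subsection{Normal crossing compactifications}
We need the following three results.
\begin{itemize}
\item \emph{Abhyankar's lemma} \cite[Exp.~XIII, 5.2--5.3]{SGA1}. Let $T$ be a regular strictly henselian local scheme, and let $D\subset T$ be a normal crossing divisor. If a finite \'etale cover of $T\smallsetminus D$ is tame at the generic points of $D$, then its ramification indices are invertible on $T$.
\item \emph{The criterion for stable reduction} (\cite[Exp.~IX, 4.7]{SGA7} and \cite[Theorem 2.4]{DM}). Consider a smooth curve of genus at least $2$ over a discretely valued field of residue characteristic $0$. If the $3$-torsion of its Jacobian is unramified, then the curve has stable reduction.
\item \emph{The extension theorem} of de Jong and Oort \cite{dJO} (see also \cite{Mochizuki}). Let $D$ be a normal crossing divisor on a regular scheme $T$. A family of smooth curves of genus at least $2$ over $T\smallsetminus D$ extends to a stable curve over $T$ if it does so at the generic points of $D$.
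\end{itemize}

\begin{proof}[Proof of Part (2) of Main Theorem \ref{main2}]
Suppose that such a family exists. After blowing up strata, we may assume that the components of $\cD$ are smooth over $R$. The $3$-torsion of the Jacobian is a finite \'etale cover of $\cY\smallsetminus\cD$. It is tame at the generic points of $\cD$, since these have characteristic $0$. By properness, each component of $\cD$ meets the special fiber. Abhyankar's lemma at such a point shows that the ramification indices along the component are odd. Let $n$ be an odd common multiple of all of them.

Let $\cY'\to\cY$ be the stack of $n$-th roots of the components of $\cD$ \cite{Cadman}. As $n$ is invertible in $R$, it is a smooth proper Deligne-Mumford $R$-stack, and the reduced preimage $\cD'$ of $\cD$ has relative normal crossings. The $3$-torsion is unramified at the generic points of $\cD'$, so the family has stable reduction there. By the extension theorem, it extends to a stable curve over every \'etale chart of $\cY'$. These extensions are unique, and therefore descend to $\cY'$.

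The image of $\cY'_K$ in $\Mbar_{g,K}$ is the closure of the image of $(\cY\smallsetminus\cD)_K$, which is $(\Gon)_K$. Thus $\cY'$ is a smooth parameter stack, contrary to Part (1).
\end{proof}

\begin{thebibliography}{SGA7}

\bibitem[ACV03]{ACV} D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem[AOV11]{AOV} D.~Abramovich, M.~Olsson, and A.~Vistoli, \emph{Twisted stable maps to tame Artin stacks}, J. Algebraic Geom. \textbf{20} (2011), 399--477.

\bibitem[AO01]{AO} D.~Abramovich and F.~Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, in: Advances in algebraic geometry motivated by physics, Contemp. Math. \textbf{276}, Amer. Math. Soc., 2001, 89--100.

\bibitem[AR12]{AR} D.~Abramovich and M.~Romagny, \emph{Moduli of Galois $p$-covers in mixed characteristics}, Algebra Number Theory \textbf{6} (2012), 757--780.

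\bibitem[ACG11]{ACG} E.~Arbarello, M.~Cornalba, and P.~Griffiths, \emph{Geometry of algebraic curves, Vol.~II}, Grundlehren Math. Wiss. \textbf{268}, Springer, 2011.

\bibitem[Art69]{Artin} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[Ber09]{Bergstrom} J.~Bergstr\"om, \emph{Equivariant counts of points of the moduli spaces of pointed hyperelliptic curves}, Doc. Math. \textbf{14} (2009), 259--296.

\bibitem[Cad07]{Cadman} C.~Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. \textbf{129} (2007), 405--427.

\bibitem[Del80]{WeilII} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[DM69]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

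\bibitem[Fay73]{Fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. \textbf{352}, Springer, 1973.

\bibitem[HS99]{HS} D.~Harbater and K.~Stevenson, \emph{Patching and thickening problems}, J. Algebra \textbf{212} (1999), 272--304.

\bibitem[HM82]{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--88.

\bibitem[IN97]{IN} Y.~Ihara and H.~Nakamura, \emph{On deformation of maximally degenerate stable marked curves and Oda's problem}, J. Reine Angew. Math. \textbf{487} (1997), 125--151.

\bibitem[dJO97]{dJO} A.~J. de Jong and F.~Oort, \emph{On extending families of curves}, J. Algebraic Geom. \textbf{6} (1997), 545--562.

\bibitem[LL78]{LL} O.~A. Laudal and K.~L{\o}nsted, \emph{Deformations of curves I. Moduli for hyperelliptic curves}, in: Algebraic geometry (Troms{\o}, 1977), Lecture Notes in Math. \textbf{687}, Springer, 1978, 150--167.

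\bibitem[LM06]{LM} C.~Lehr and M.~Matignon, \emph{Wild monodromy and automorphisms of curves}, Duke Math. J. \textbf{135} (2006), 569--586.

\bibitem[Mau06]{Maugeais} S.~Maugeais, \emph{Quelques r\'esultats sur les d\'eformations \'equivariantes des courbes stables}, Manuscripta Math. \textbf{120} (2006), 53--82.

\bibitem[Moc99]{Mochizuki} S.~Mochizuki, \emph{Extending families of curves over log regular schemes}, J. Reine Angew. Math. \textbf{511} (1999), 43--71.

\bibitem[Ray90]{Raynaud} M.~Raynaud, \emph{$p$-groupes et r\'eduction semi-stable des courbes}, in: The Grothendieck Festschrift, Vol.~III, Progr. Math. \textbf{88}, Birkh\"auser, 1990, 179--197.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[SGA7]{SGA7} A.~Grothendieck, P.~Deligne, and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I, II}, Lecture Notes in Math. \textbf{288}, \textbf{340}, Springer, 1972--1973.

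\bibitem[Sil09]{Silverman} J.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. \textbf{106}, Springer, 2009.

\end{thebibliography}

\end{document}
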